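# On the Size Control of Tests for Superior Predictive Ability: Moment Selection Needs No Multiplicity Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen's test for superior predictive ability, like generalized moment selection, discounts every forecast whose $t$-statistic falls below a threshold $-\kappa$. Existing guarantees for $M$ arbitrarily correlated forecasts take $\kappa$ to be a simultaneous critical value, typically of order $\sqrt{\log M}$. We show that this correction is unnecessary. In the Gaussian model, the worst-case size over all $M$, all correlation matrices and all null means is $\alpha+\exp\{-(1+o(1))\kappa^2/2\}$, and two forecasts already attain this exponent. For dependent data, we deduce uniform asymptotic validity for every sequence $\kappa_n\to\infty$, under conditions that allow exponentially many forecasts. We also give a version with explicit constants. Finally, we exhibit alternatives against which uncorrected selection has oracle power, while the power of the standard corrected tests tends to zero.

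## 1. Introduction

A test of superior predictive ability (SPA) asks whether any of $M$ forecasts beats a benchmark. The Reality Check of White (2000) computes its critical value as if every competitor were exactly as good as the benchmark, so poor competitors reduce its power. Hansen (2005) discounts competitors whose $t$-statistics lie below $-\kappa_n$, with $\kappa_n=\sqrt{2\log\log n}$. The generalized moment selection method of Andrews and Soares (2010) works in the same way, with $\kappa_n=\sqrt{\log n}$ as the recommended value.

Whether such improvements preserve size is a delicate question. Kim (2020) shows that the hybrid test of Song (2012) is not pointwise valid. She shows that a repair by moment selection is valid pointwise but not uniformly, and she leaves open a general theory of uniform validity for SPA tests.

The main obstacle to such a theory is the number of forecasts. The classical argument fixes $M$ and observes that, with probability tending to one, no binding inequality is discarded. For independent statistics this requires $M\{1-\Phi(\kappa_n)\}\to0$, so Hansen's threshold accommodates only about $\log n$ forecasts. Applications are far larger: Sullivan, Timmermann and White (1999) compare 7,846 trading rules. With that many independent binding inequalities and $n=1000$, Hansen's threshold would misclassify about 190 of them.

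The literature on many moment inequalities responds by raising the threshold until mistakes are unlikely for all inequalities at once. Chernozhukov, Chetverikov and Kato (2019) use twice a simultaneous critical value; see also Allen (2018). Bai, Santos and Shaikh (2022) justify the simultaneous first-step confidence region of Romano, Shaikh and Wolf (2014) in high dimensions. To our knowledge, it has remained unknown whether the thresholds of Hansen and of Andrews and Soares control size for unrestricted correlations and large $M$.

The main contribution of this article is to show that they do. Theorem 1 bounds the size in the Gaussian model by a quantity that depends only on $\alpha$ and $\kappa$. To first order in the exponent, the worst-case distortion equals the probability of misclassifying a *single* binding inequality. Theorem 2 derives uniform asymptotic validity for dependent data with no condition linking $\kappa_n$ to $M$. The proofs allow selection to make arbitrarily many mistakes. They show that the retained forecasts still generate a large enough bootstrap maximum.

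The closest results for fixed thresholds concern the Bonferroni test. Zhao, Small and Su (2019) and Ellis, Pecanka and Goeman (2020) discard large $p$-values and prove validity under independence and some special dependence structures. We treat the resampled maximum, under any correlation matrix. Different tests avoid simultaneous selection by conditioning (Cox and Shi, 2023; Andrews, Roth and Pakes, 2023) or by splitting the sample (Kim and Ramdas, 2025).

Section 2 defines the tests. Section 3 presents the results on size, Section 4 compares power, and Section 5 concludes. Appendices A and B contain the proofs.

## 2. SPA tests with moment selection

Let $d_{t,m}$ be the loss of the benchmark minus the loss of forecast $m\in\mathbf M=\{1,\dots,M\}$ at time $t$. We observe vectors $d_1,\dots,d_n$ with common mean $\mu$ and test
$$H_0:\mu_m\le0\ \text{ for all }m\in\mathbf M .$$
Fix $\alpha\in(0,1/2)$, and write $\bar\Phi=1-\Phi$ and $z_\alpha=\Phi^{-1}(1-\alpha)$.

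Let $\hat d_n$ be the sample mean, $\hat\sigma_{n,m}^2$ a long-run variance estimator, and $\hat X_m=\sqrt n\,\hat d_{n,m}/\hat\sigma_{n,m}$. Let $\tilde d_n^*$ be a centred bootstrap mean. A *rule with threshold* $\kappa\ge0$ is a measurable function $\psi:\mathbb R\to[-\infty,0]$ such that $\psi(x)=0$ for $x>-\kappa$. Given a rule $\psi_n$, the test is
$$\phi_n=1\{\max_m\hat X_m>\hat c_n\},$$
where $\hat c_n$ is the conditional $1-\alpha$ quantile of
$$0\vee\max_{m}\big\{\sqrt n\,\tilde d^*_{n,m}/\hat\sigma_{n,m}+\psi_n(\hat X_m)\big\}.\tag{1}$$
The leading rules take the following values for $x\le-\kappa$:

- the *hard rule*, $\psi(x)=-\infty$, used by Andrews and Soares (2010) and Chernozhukov et al. (2019);
- *Hansen's rule*, $\psi(x)=x$;
- the *soft rule*, $\psi(x)=x+\kappa$, used by Romano et al. (2014).

The one-sided component of Kim's modified hybrid test also uses a rule of this kind.

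In the *Gaussian model*, $Z$ and $Z^*$ are independent $N(0,\Omega)$ vectors, where $\Omega$ is a known and possibly singular correlation matrix. We observe $X=Z-\tau$, and the null hypothesis is $\tau\ge0$. The test rejects when $\max_mX_m$ exceeds the $1-\alpha$ quantile, given $X$, of $0\vee\max_m\{Z_m^*+\psi(X_m)\}$. Define
$$\mathrm{Size}(\psi,\alpha)=\sup_{M\ge1}\ \sup_{\Omega}\ \sup_{\tau\ge0}\ P\{\text{reject}\}.$$
We use $P^*$ for probability conditional on the observations, and we put
$$T=\max_mX_m,\quad T^*=\max_m(Z^*_m-\tau_m),\quad S=\{m:X_m>-\kappa\},\quad Y^*=\max_{m\in S}Z_m^* .$$
A maximum over the empty set is $-\infty$.

## 3. On the uniform validity of moment selection

Let $\mathcal F_n$ be a class of distributions of the sample, with $M=M_n$. To each $F\in\mathcal F_n$ attach scales $\sigma_m>0$ and a correlation matrix $\Omega$, and let $Z\sim N(0,\Omega)$. Put
$$Z_{n,m}=\sqrt n(\hat d_{n,m}-\mu_m)/\sigma_m,\qquad Z^*_{n,m}=\sqrt n\,\tilde d^*_{n,m}/\sigma_m .$$
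Each convergence below is uniform over $F\in\mathcal F_n$.

**Assumption 1.** $\sup_x|P\{Z_n\le x\}-P\{Z\le x\}|\to0$.

**Assumption 2.** $\sup_x|P^*\{Z_n^*\le x\}-P\{Z\le x\}|\overset p\to0$.

**Assumption 3.** $\log(2M)\max_m|\hat\sigma_{n,m}/\sigma_m-1|\overset p\to0$.

These are uniform versions of the high-level assumptions in Kim (2020). They involve only orthant probabilities and do not restrict $\Omega$.

For example, take uniformly sub-exponential, geometrically strong mixing data, and let $\Sigma=\mathrm{Var}(\sqrt n\hat d_n)$ have diagonal entries bounded away from zero. Theorem 1 of Chang, Chen and Wu (2024) gives Assumption 1 when $\log M=o(n^{2/21})$. If $\sqrt n\tilde d_n^*$ is drawn from $N(0,\hat\Sigma)$ and $\hat\sigma^2_{n,m}=\hat\Sigma_{mm}$, then Assumptions 2 and 3 follow from $\log^2(2M)\max_{l,m}|\hat\Sigma_{lm}-\Sigma_{lm}|\overset p\to0$, by Gaussian comparison (Chernozhukov, Chetverikov, Kato and Koike, 2022). Chang et al. study kernel estimators for this purpose. Any other bootstrap that satisfies Assumption 2 may be used.

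### 3.1 An example

Selection has a cost even when $M=2$. Consider the hard rule in the Gaussian model, with $Z_2=-Z_1$, $\kappa\ge z_\alpha$ and $\tau=(0,\kappa-z_\alpha)$.

If $Z_1>z_\alpha$, then $X_2<-\kappa$. The critical value is then $z_\alpha$, and the test rejects. If $Z_1<-\kappa$, the first forecast is discarded and $X_2>z_\alpha$, so the test rejects again. The rejection probability is therefore at least
$$\alpha+\bar\Phi(\kappa).\tag{2}$$

The classical argument bounds the distortion by $M\bar\Phi(\kappa)$, which suggests that adding forecasts makes matters much worse. To see why it may not, suppose that $\tau=0$. In any one bootstrap draw, only the maximizing index matters. That index is independent of the data, so it is discarded with probability $\bar\Phi(\kappa)$, whatever $M$ is.

This reasoning fails when $\tau\neq0$. A large group of poor forecasts may determine the distribution of $T$ even though nearly all its members are discarded. We must then show that the few survivors, recentred at zero, compensate for the rest.

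### 3.2 Main results

Put $\varepsilon(B)=4000\exp(-B^2/1800)$. The following lemma establishes that compensation.

**Lemma 1.** *In the Gaussian model, for all $M$, $\Omega$, $\tau\ge0$, $\kappa\ge0$ and $y\ge0$,*
$$P\{T^*>y\ge Y^*\}\le3\varepsilon(\kappa/8).$$

Thus the bootstrap maximum over the selected set approximately dominates the infeasible statistic that uses the true means. A finer analysis gives the exact exponent of the size distortion.

**Theorem 1.** *Let $\alpha\in(0,1/2)$.*

*(i) There is $\kappa_0$, depending only on $\alpha$, such that every rule $\psi$ with threshold $\kappa\ge\kappa_0$ satisfies*
$$\mathrm{Size}(\psi,\alpha)\le\alpha+2\bar\Phi\big(\kappa-16\sqrt{\log\kappa}\big).$$

*(ii) For the hard rule and for Hansen's rule, $\mathrm{Size}(\psi,\alpha)>\alpha$ for every $\kappa\ge0$, and $\mathrm{Size}(\psi,\alpha)\ge\alpha+(1-o(1))\bar\Phi(\kappa)$ as $\kappa\to\infty$.*

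*Consequently, for both rules,*
$$\mathrm{Size}(\psi,\alpha)=\alpha+\exp\{-(1+o(1))\kappa^2/2\}.$$

For these two rules, the worst-case size in the Gaussian model therefore tends to $\alpha$ if and only if $\kappa_n\to\infty$. The distortion is $(\log n)^{-1+o(1)}$ at Hansen's threshold and $n^{-1/2+o(1)}$ at that of Andrews and Soares.

We now return to dependent data.

**Theorem 2.** *Suppose that Assumptions 1–3 hold, and let $\psi_n$ be any rules with thresholds $\kappa_n\to\infty$. Then*
$$\limsup_{n\to\infty}\ \sup_{F\in\mathcal F_n:\,\mu\le0}E[\phi_n]\le\alpha .$$

The threshold may diverge arbitrarily slowly. The number of forecasts is limited only by Assumptions 1–3, which do not involve selection. The theorem also applies to general moment inequalities, by letting $d_t$ be the vector of moment functions.

The result extends to identifying which forecasts beat the benchmark. Let $\hat c_n(I)$ be the critical value with the maximum in (1) restricted to $I\subset\mathbf M$. Start with $I=\mathbf M$, reject $\mu_m\le0$ for each $m\in I$ with $\hat X_m>\hat c_n(I)$, remove those indices, and repeat. With Hansen's rule, this is the stepwise SPA test of Hsu, Hsu and Kuan (2010), which builds on Romano and Wolf (2005).

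**Corollary 1.** *Under the conditions of Theorem 2, the probability that the stepwise test rejects any true hypothesis is at most $\alpha+o(1)$, uniformly over $\mathcal F_n$.*

### 3.3 A correction with explicit constants

The constants in Lemma 1 and Theorem 1 are large, so these results give no numerical guarantee at thresholds near 2. Nor is the distortion negligible there. At $n=1000$ and $\kappa=\sqrt{2\log\log n}$, expression (2) shows that the hard rule can reject a true null more than 7.4% of the time at nominal level 5%. For the soft rule, a short argument gives usable constants.

**Proposition 1.** *Let $0<\alpha'<\alpha$, and let $\psi$ be the soft rule with a threshold satisfying*
$$\bar\Phi(\kappa)\le\frac{(\alpha-\alpha')^2}{2\alpha}.$$
*Then $\mathrm{Size}(\psi,\alpha')\le\alpha$.*

For instance, nominal level 4.5% and $\kappa=3.49$ give size at most 5% in the Gaussian model, for every $M$ and $\Omega$.

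The 5% test of Romano et al. (2014) with first-step level 0.5% has the same form. Its threshold is the 99.5% quantile of $\max_mZ_m$, which for independent forecasts is 4.42 at $M=10^3$ and 4.89 at $M=10^4$. Capping that threshold at 3.49 preserves the level and can only lower the critical value.

## 4. Power comparisons

We now measure what the multiplicity correction costs. Consider the Gaussian model with $\Omega=I_M$ and $M\to\infty$, and put $a_M=\sqrt{2\log M}$. One coordinate of $X$ has a fixed mean $h>0$, and the others have mean $-\lambda a_M$, where $\lambda\ge0$. An oracle that knows which forecast to examine has power $\Phi(h-z_\alpha)$.

**Proposition 2.**

*(i) Let $\kappa=o(a_M)$. Power tends to $\Phi(h-z_\alpha)$ for the hard rule if $\lambda>1$, and for Hansen's rule and the soft rule if $\lambda>\sqrt2$.*

*(ii) If $\lambda<1$, every level $\alpha$ test has power at most $\alpha+o(1)$, averaged over the position of the good forecast.*

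*(iii) Power tends to zero for the hard rule with $\kappa/a_M\to\xi>0$ if $1<\lambda<1+\xi$. It tends to zero for the soft rule with $\kappa/a_M\to1$ if $1<\lambda<1+\sqrt2$.*

Part (ii) is a standard detection bound (see Ingster and Suslina, 2003). Table 1 summarizes the comparison, with fixed first-step levels for the two corrected tests.

**Table 1.** Limiting power with one good forecast among many poor ones.

| Test | Threshold | Limiting power |
|---|---|---|
| Hard rule | $o(a_M)$ | oracle for $\lambda>1$ |
| Hansen's rule, soft rule | $o(a_M)$ | oracle for $\lambda>\sqrt2$ |
| Romano et al. (2014) | $\sim a_M$ | zero for $1<\lambda<1+\sqrt2$ |
| Chernozhukov et al. (2019), two-step | $\sim2a_M$ | zero for $1<\lambda<3$ |

The hard rule with a slowly diverging threshold is valid by Theorem 1. It attains oracle power for every $\lambda>1$, and no test can do so for any $\lambda<1$. A hard threshold proportional to $a_M$ cannot reach this boundary.

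## 5. Conclusion

The threshold in an SPA test must diverge, but it need not account for the number of forecasts. This gives uniform validity for the selection rules of Hansen and of Andrews and Soares in high dimensions, and it avoids a first-order loss of power.

The result is specific to the one-sided maximum. It does not cover the two-sided component of the modified hybrid test, for which Kim (2020) gives a counterexample to uniform validity. We also leave open whether the distortion in Theorem 1 is bounded by a constant multiple of $\bar\Phi(\kappa)$.

## Appendix A: Auxiliary lemmas

We work in the Gaussian model with $\tau\ge0$. Write $Z_m=\langle v_m,g\rangle$ and $Z_m^*=\langle v_m,g^*\rangle$, where the $v_m$ are unit vectors and $g,g^*$ are independent standard normal vectors. Ties between maximizers are broken by the smallest index.

For nonempty $I$, let $c(I)$ be the $1-\alpha$ quantile of $\max_{m\in I}Z_m$, and put $c(\emptyset)=z_\alpha$. Then $c(I)\ge z_\alpha>0$, and $c(I)$ is nondecreasing in $I$. The hard rule rejects exactly when $T>c(S)$. Any other rule with threshold $\kappa$ rejects only on this event. Constants denoted by $C$ depend only on $\alpha$.

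We use three published facts. In them, $Y=\max_{m\in I}(Z_m-x_m)$ for a nonempty set $I$ and real numbers $x_m$. This is a convex, 1-Lipschitz function of $g$, and it has a density.

**Isoperimetry** (Borell, 1975; Bakry and Ledoux, 1996; Caffarelli, 2000). Let $\nu$ be the law of $g$, possibly conditioned on a closed convex set of positive probability. For a Borel set $A$, the points within distance $s$ of a point of $A$ have measure at least $\Phi(\Phi^{-1}(\nu(A))+s)$. Hence, for $s\ge0$,
$$\nu\{Y\le y+s\}\ge\Phi\big(\Phi^{-1}(\nu\{Y\le y\})+s\big),\qquad \nu\{Y>y-s\}\ge\Phi\big(\Phi^{-1}(\nu\{Y>y\})+s\big).\tag{A.1}$$
In particular, the distribution function of $Y$ is strictly increasing wherever it lies in $(0,1)$.

**Ehrhard's inequality** (Ehrhard, 1983). The function $Q(y)=\Phi^{-1}(P\{Y\le y\})$ is concave. So the density $\Phi'(Q)Q'$ of $Y$ is nonincreasing above the median.

**Nazarov's inequality** (see Chernozhukov et al., 2017). The density of $Y$ is at most $\sqrt{2\log M}+2$.

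The first lemma uses the rotation argument of Maurey and Pisier (Pisier, 1986).

**Lemma 2.** *Let $(A,A')$ be $(Z,Z^*)$ or $(Z^*,Z)$. Let $I\ne\emptyset$, $H=\max_{m\in I}A_m$, $\theta\in(0,\pi/2]$ and $u>0$. With probability at least $1-2e^{-u^2/2}$, some $m\in I$ satisfies*
$$A_m\ge H\cos\theta-2u\theta,\qquad A'_m\ge H\sin\theta-2u .$$

*Proof.* Put $U(s)=A\cos s+A'\sin s$. For each $s$, the vector $U(s)$ and its derivative $\dot U(s)$ are independent $N(0,\Omega)$. Let $H(s)=\max_{m\in I}U_m(s)$, with maximizer $m(s)$. Then $\dot U_{m(s)}(s)$ is standard normal, and it equals $\dot H(s)$ for almost every $s$.

By Jensen's inequality,
$$E\,e^{u\{H(0)-H(\theta)\}/\theta}\le\frac1\theta\int_0^\theta E\,e^{-u\dot U_{m(s)}(s)}\,ds=e^{u^2/2}.$$
Thus $H(\theta)\ge H-u\theta$ except with probability $e^{-u^2/2}$. For $m=m(\theta)$, we also have $|\dot U_m(\theta)|\le u$ except with probability $e^{-u^2/2}$. Now use
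$$A_m=H(\theta)\cos\theta-\dot U_m(\theta)\sin\theta,\qquad A_m'=H(\theta)\sin\theta+\dot U_m(\theta)\cos\theta,$$
together with $\theta\sin\theta+\cos\theta\le2$. ∎

The next lemma converts one large coordinate of $Z$ into an index that is large in both $Z$ and $Z^*$.

**Lemma 3.** *Let $I\subset\mathbf M$, $r_m\ge0$ for $m\in I$, $y\ge0$ and $B\ge7$. Outside an event of probability at most $\varepsilon(B)$, the following holds. If $Z_m>r_m+y+B$ for some $m\in I$, then $Z_l>r_l$ and $Z_l^*>y$ for some $l\in I$.*

*Proof.* For each integer $k\ge0$ such that $I_k=\{m\in I:k\le r_m<k+1\}$ is nonempty, put
$$w=y+B,\quad R=k+w,\quad p=\min(k,w),\quad a=\frac{B+p}4\le\frac w2 .$$
Apply Lemma 2 to $I_k$ and $(Z,Z^*)$, with
$$\cos\theta=\frac{k+a}R,\qquad u=\frac{B+\sqrt k}{30}.$$
The exceptional probabilities sum to at most $2\sum_{k\ge0}e^{-(B^2+k)/1800}\le\varepsilon(B)$.

If the hypothesis holds for some $m\in I_k$, then $H>R$. It therefore suffices to show that
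$$R\cos\theta-2u\theta\ge k+1\qquad\text{and}\qquad R\sin\theta>y+2u .$$

For the first inequality, note that $R^2\sin^2\theta=(w-a)(w+a+2k)\le2wR$. Hence $\sqrt k\sin\theta\le\sqrt{2p}\le2p$, since $p=0$ or $p\ge1$. Using $\theta\le(\pi/2)\sin\theta$ and $B\ge7$, we obtain
$$2u\theta\le\frac\pi{30}(B+2p)\le\frac{B+p}4-1=a-1 .$$

For the second, $a\le w/2$ and $a^2\le(B^2+kw)/8$ give
$$R^2\sin^2\theta=w^2-a^2+2k(w-a)\ge w^2-\frac{B^2}8+\frac{7kw}8 .$$
On the other hand, $w\ge B$ and $\sqrt k\le k$ give
$$(y+2u)^2=\Big(w-\frac{14B}{15}+\frac{\sqrt k}{15}\Big)^2\le w^2-\frac{B^2}2+\frac{kw}2,$$
which is strictly smaller. ∎

Very poor forecasts either contribute little to $T$ or force a large bootstrap maximum.

**Lemma 4.** *Let $7\le K\le\kappa/4$, $y\ge0$, $J=\{m:\tau_m>\kappa-K\}$ and $T_J=\max_{m\in J}X_m$. At least one of the following holds:*
$$\text{(a)}\ \ P\{T_J>y\}\le\bar\Phi(\kappa-4K);\qquad\text{(b)}\ \ P\{Y^*\le y+K\}\le2\varepsilon(K).$$

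*Proof.* If (a) fails, then (A.1) gives $P\{T_J>y-\kappa+3K\}\ge\Phi(K)$. Put $r_m=\tau_m-\kappa+K>0$ for $m\in J$. On the event just described, some $m\in J$ has $Z_m>r_m+(y+K)+K$.

By Lemma 3, except with probability $\bar\Phi(K)+\varepsilon(K)\le2\varepsilon(K)$, some $l\in J$ has $Z_l>r_l$ and $Z^*_l>y+K$. The first of these inequalities implies $l\in S$, which proves (b). ∎

**Lemma 5.** *Let $c_0$ be the $1-\alpha$ quantile of $T$. There is a constant $C_0$, depending only on $\alpha$, such that*
$$P\{c(S)<c_0-C_0\}\le\bar\Phi(\kappa).$$

*Proof.* Choose $B\ge7$ with $\varepsilon(B)\le1/8$. Put $C_0=z_\alpha+2B$ and $y=c_0-C_0$. Since $c(S)>0$, we may assume $y>0$.

By (A.1), $P\{T>y+B\}\ge\Phi(B)\ge7/8$. Lemma 3 with $r=\tau$ shows that the event
$$E=\{X_l>0\text{ and }Z^*_l>y\text{ for some }l\}$$
has probability at least $3/4$. By Markov's inequality, $A=\{g:P^*(E)\ge1/2\}$ has probability at least $1/2$.

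Suppose that $g$ is within distance $\kappa$ of some $g'\in A$. Every $l$ with $X_l(g')>0$ then belongs to $S(g)$. Hence $P^*\{Y^*>y\}\ge1/2>\alpha$ at $g$, and $c(S)>y$. By isoperimetry, such points $g$ have probability at least $\Phi(\kappa)$. ∎

The last lemma bounds the probability of a strip whose width depends on the data. Shifting along the maximizing direction is an idea from the proof of Nazarov's inequality.

**Lemma 6.** *Suppose that $\tau_m\le\kappa$ for all $m$. Let $c>0$, $L=c+\kappa+1$ and*
$$W=\sum_ma_m1\{Z_m\le-b_m\},\qquad a_m\ge0,\quad b_m\in[-\infty,\infty).$$
*Then*
$$P\{T>0,\ c-W<T\le c\}\le eL\sum_ma_m\bar\Phi(b_m-1/L).$$

*Proof.* Define $\bar W$ as $W$, with $b_m-1/L$ in place of $b_m$. Fix $j$, write $g=g^\perp+zv_j$, and condition on $g^\perp$. As $z$ increases, $X_j=z-\tau_j$ grows at least as fast as every other coordinate. The set $\Lambda$ of values $z$ for which $j$ is the maximizer is therefore closed under increasing $z$.

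Let $E\subset\Lambda$ be the set of values on which the event in the lemma also occurs. For $z\in E$, we have $0<z\le L-1$, and $E\cap[z,\infty)$ lies in $[z,c+\tau_j]$. That interval has length less than $W(z)$.

For $z'\in[z,z+1/L]$, we have $W(z)\le\bar W(z')$ and $\Phi'(z)\le e\,\Phi'(z')$. Consequently
$$\int_{E\cap[z,\infty)}\Phi'\le\Phi'(z)W(z)\le eL\int_\Lambda\bar W\,\Phi' .$$
Let $z$ decrease to $\inf E$ within $E$, integrate over $g^\perp$, and sum over $j$. The resulting bound is $eL\,E[\bar W]$. ∎

## Appendix B: Proofs of the main results

### B.1 Proof of Lemma 1

The bound exceeds one when $\kappa<56$. Otherwise, take $K=\kappa/8$ and $J$ as in Lemma 4.

On the event that some $m\notin J$ has $Z_m^*-\tau_m>y$, choose the first such $m$. It is a function of $Z^*$ alone. Its conditional probability of being discarded is therefore $\bar\Phi(\kappa-\tau_m)\le\bar\Phi(K)\le\varepsilon(K)$. If it is retained, then $Y^*>y$.

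It remains to bound $P\{\max_{m\in J}(Z^*_m-\tau_m)>y\ge Y^*\}$. By Lemma 4, this is at most $\max\{\bar\Phi(\kappa/2),2\varepsilon(K)\}=2\varepsilon(K)$. ∎

### B.2 Proof of Theorem 1(i)

It suffices to bound $P\{T>c(S)\}$. Put $\beta=\bar\Phi(\kappa)$ and $K=4\sqrt{\log\kappa}$. Throughout, $\kappa$ exceeds a sufficiently large constant that depends only on $\alpha$. We use the elementary bound $\bar\Phi(\kappa-2/\kappa)\le C\beta$.

The proof has four parts. Part 1 removes the very poor forecasts. Parts 2 and 3 treat the remaining forecasts, according to the size of their least favorable critical value. Part 4 combines the bounds.

**Part 1: very poor forecasts.** Apply Lemma 4 with $y=\max(c_0-C_0,0)$.

Suppose that (b) holds. The event $c(S)<y+K$ implies $P^*\{Y^*\le y+K\}\ge1/2$, so it has probability at most $4\varepsilon(K)$. By (A.1),
$$P\{T>c(S)\}\le4\varepsilon(K)+P\{T>y+K\}\le4\varepsilon(K)+\bar\Phi(K-C_0)<\alpha,$$
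and the theorem holds.

Suppose instead that (a) holds. Lemma 5 gives
$$P\{T_J>c(S)\}\le P\{T_J>y\}+P\{c(S)<y\}\le\bar\Phi(\kappa-4K)+\beta .\tag{B.1}$$
Moreover, $c(S)\ge c(S\setminus J)$. It remains to bound the rejection probability of the problem obtained by deleting $J$. We will prove that
$$P\{T>c(S)\}\le\alpha+C\kappa^4\beta\qquad\text{whenever }\tau_m\le\kappa-K\text{ for all }m.\tag{B.2}$$
For such a problem, put $V=\max_mZ_m$, $V^*=\max_mZ_m^*$ and $\bar c=c(\mathbf M)$.

**Part 2: the case $\bar c\le\kappa^4$.** Here we show that slackness lowers the rejection probability by enough to pay for the additional selection errors it causes.

Let $N_0=\{m:\tau_m\le1/\kappa\}$, and let $N_1$ be its complement. Write $V_i=\max_{m\in N_i}Z_m$ and
$$q=P\{V_0\le\bar c<V_1\}.$$
Let $\nu$ be the law of $g$ conditioned on the convex set $\{V_0\le\bar c\}$. Since $P\{V\le\bar c\}=1-\alpha$, we have $\nu\{V_1>\bar c\}\le\alpha$. The normal hazard rate exceeds $3/4$ on $[0,\infty)$, so (A.1) gives
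$$\nu\{V_1>\bar c+1/\kappa\}\le e^{-3/(4\kappa)}\,\nu\{V_1>\bar c\}\le\Big(1-\frac1{2\kappa}\Big)\nu\{V_1>\bar c\}.$$
Hence $P\{V_0\le\bar c<V_1\le\bar c+1/\kappa\}\ge q/(2\kappa)$. On this event $T\le\bar c<V$. As $T\le V$ always, it follows that
$$P\{T>\bar c\}\le\alpha-\frac q{2\kappa}.\tag{B.3}$$

On the event $V^*>\bar c$, let $m^*$ minimize $\tau_m$ among the indices with $Z_m^*>\bar c$. Put $a_m=P\{V^*>\bar c,\ m^*=m\}$. Then $\sum_ma_m=\alpha$ and $\sum_{m\in N_1}a_m=q$. Define
$$D=\sum_ma_m1\{Z_m\le-(\kappa-\tau_m)\},$$
so that $P^*\{Y^*>\bar c\}\ge\alpha-D$.

If $D\le\alpha/2$, then (A.1), applied to $Y^*$, yields
$$c(S)\ge\bar c-\{\Phi^{-1}(\alpha)-\Phi^{-1}(\alpha-D)\}\ge\bar c-C_1D,\qquad C_1=1/\Phi'(z_{\alpha/2}).$$
Therefore
$$P\{T>c(S)\}\le P\{T>\bar c\}+P\{D>\alpha/2\}+P\{T>0,\ \bar c-C_1D<T\le\bar c\}.$$
Apply (B.3) to the first term and Markov's inequality to the second. Apply Lemma 6 to the third, noting that $\kappa\le L\le2\kappa^4$. This gives
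$$P\{T>c(S)\}\le\alpha-\frac q{2\kappa}+C\kappa^4\big\{\bar\Phi(\kappa-2/\kappa)+q\,\bar\Phi(K-1)\big\}.$$
Since $\bar\Phi(K-1)=\kappa^{-8+o(1)}$, the total coefficient of $q$ is negative. This proves (B.2) in the present case.

**Part 3: the case $\bar c>\kappa^4$.** The density of $T$ can now be as large as a multiple of $\bar c$. We offset this by showing that a discarded maximizer has a retained substitute whose value is within $O(\kappa^2/\bar c)$ of it.

By (A.1), $V^*\in[\bar c/2,2\bar c]$ except with probability $2\bar\Phi(\bar c/4)$. Apply Lemma 2 to $(Z^*,Z)$ and $I=\mathbf M$, with $u=3\kappa$ and $\sin\theta=12\kappa/\bar c$. Use $1-\cos\theta\le\sin^2\theta$ and $\theta\le19\kappa/\bar c$. Except with probability
$$2\bar\Phi(\bar c/4)+2e^{-9\kappa^2/2}\le\beta^2,$$
there is an index $m$ with $Z_m\ge0$ and $Z_m^*\ge V^*-\ell$, where
$$\ell=402\kappa^2/\bar c\le1/\kappa .$$
This index lies in $S$, because $\tau_m<\kappa$. Hence $P\{Y^*<V^*-\ell\}\le\beta^2$. By Markov's inequality, the set
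$$\mathcal G=\{g:P^*\{Y^*<V^*-\ell\}\le\beta\}$$
has probability at least $1-\beta$.

Now let $m^*$ be the maximizer that defines $T^*$. Suppose that $V^*-\ell\le Y^*<T^*$. Since $V^*\ge T^*+\tau_{m^*}$, we have $\tau_{m^*}<\ell$. Since $Y^*<T^*$, we have $m^*\notin S$. Together these give $Z_{m^*}\le\ell-\kappa$. Also $T^*\le V^*\le Y^*+\ell$. Thus, for $g\in\mathcal G$ and every $y$,
$$P^*\{Y^*>y\}\ge P\{T>y\}-\int_y^{y+\ell}f(x)w(x)\,dx-\beta .\tag{B.4}$$
Here $f$ is the density of $T$, and
$$w(x)=\sum_mP\{m^*=m\mid T^*=x\}\,1\{Z_m\le\ell-\kappa\}\in[0,1].$$

Let $c_1$ be the $1-\alpha-2\beta$ quantile of $T$, and let $c_2$ be its median. Since $V-\kappa\le T\le V$, (A.1) gives
$$0<\bar c-z_\alpha-\kappa\le c_2<c_1\le\bar c .$$
Put
$$W=\int_{c_1-\ell}^{c_1+\ell}w(x)\,dx,\qquad\delta=\min(\ell,\ c_1-c_2).$$
Then $W=\sum_ma_m1\{Z_m\le\ell-\kappa\}$ for nonrandom $a_m\ge0$ with $\sum_ma_m\le2\ell$.

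Apply Lemma 6 with $c=c_1$ and the constant width $c_1-c_2$. Here $\kappa\le L\le2\bar c$, so
$$1/2-\alpha-2\beta\le2e\bar c\,(c_1-c_2).$$
It follows that $\delta\ge1/(C\bar c)$.

Suppose that $g\in\mathcal G$ and $W\le\delta$, and take $y=c_1-W\ge c_2$. By Ehrhard's inequality, $f$ is nonincreasing on $[y,\infty)$. Moreover, $0\le w\le1$ and $\int_y^{y+\ell}w\le W$. Therefore
$$\int_y^{y+\ell}fw\le\int_y^{y+W}f=P\{y<T\le c_1\}.$$
By (B.4), $P^*\{Y^*>y\}\ge P\{T>c_1\}-\beta=\alpha+\beta$. Thus $c(S)\ge c_1-W$.

Markov's inequality and Lemma 6 now give
$$\begin{aligned}P\{T>c(S)\}&\le P\{T>c_1\}+P(\mathcal G^c)+P\{W>\delta\}+P\{T>0,\ c_1-W<T\le c_1\}\\&\le\alpha+3\beta+C\bar c\,\ell\,\bar\Phi(\kappa-2/\kappa)\\&\le\alpha+C\kappa^2\beta .\end{aligned}$$
This completes the proof of (B.2).

**Part 4: conclusion.** By (B.1) and (B.2), the original rejection probability is at most
$$\alpha+C\kappa^4\beta+\bar\Phi(\kappa-4K).$$
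The normal hazard rate at $x$ exceeds $x$, so $\beta\le e^{-4K(\kappa-4K)}\bar\Phi(\kappa-4K)$. For large $\kappa$, the middle term is therefore at most the last one. Since $4K=16\sqrt{\log\kappa}$, the result follows. ∎

### B.3 Proof of Theorem 1(ii)

The hard rule rejects whenever Hansen's rule does, so it suffices to treat Hansen's rule. Its rejection probability is nonincreasing in $\kappa$, so we may assume $\kappa\ge z_\alpha$.

Use the example of Section 3.1. Let $z\in(z_\alpha,z_{\alpha/2})$ solve $\bar\Phi(z)+\bar\Phi(z+\kappa)=\alpha$. If $Z_1>z$ or $Z_1<-\kappa-(z-z_\alpha)$, then one coordinate of $X$ exceeds $z$ and the other is below $-\kappa$. The critical value is then at most $z$, and the test rejects. Thus
$$\mathrm{Size}(\psi,\alpha)\ge\alpha+\bar\Phi(\kappa+z-z_\alpha)-\bar\Phi(\kappa+z)>\alpha .$$
As $\kappa\to\infty$, we have $z-z_\alpha\le C\bar\Phi(\kappa)=o(1/\kappa)$ and $\bar\Phi(\kappa+z)=o(\bar\Phi(\kappa))$. This gives the stated lower bound. ∎

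### B.4 Proofs of Theorem 2 and Corollary 1

All limits are uniform over $F\in\mathcal F_n$. Let $\rho_n\to0$ bound the error in Assumption 1. Assumptions 1 and 2 extend by limits to vectors $x$ with infinite entries.

Fix $\delta>0$ with $\alpha+3\delta<1/2$. Under the null, put $\tau_m=-\sqrt n\mu_m/\sigma_m\ge0$ and $T_n=\max_m(Z_{n,m}-\tau_m)$. Let $y$ be the $1-\alpha-3\delta$ quantile of $T=\max_m(Z_m-\tau_m)$.

Rejection requires $T_n>0$. If $y\le0$, it follows that $E[\phi_n]\le\alpha+3\delta+\rho_n$. We may therefore assume $y>0$.

**Step 1: the selected set.** Put $S_n=\{m:Z_{n,m}-\tau_m>-\kappa_n/2\}$, and let $Z^*\sim N(0,\Omega)$ be independent of the sample. Given $Z^*$, the event $\max_{m\in S_n}Z^*_m\le y$ is
$$\{Z_{n,m}\le\tau_m-\kappa_n/2\ \text{ for every }m\text{ with }Z^*_m>y\}.$$
This is an orthant event for $Z_n$. Assumption 1 and Lemma 1 therefore give
$$P\{T^*>y\ge\max_{m\in S_n}Z_m^*\}\le3\varepsilon(\kappa_n/16)+\rho_n\to0 .$$
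Recall that $P\{T^*>y\}=\alpha+3\delta$. By Markov's inequality, with probability tending to one,
$$P^*\{\max_{m\in S_n}Z_m^*>y\}\ge\alpha+2\delta .$$
By Assumption 2, again with probability tending to one,
$$P^*\{\max_{m\in S_n}Z^*_{n,m}>y\}\ge\alpha+\delta .\tag{B.5}$$

**Step 2: studentization.** By Assumption 3, there are $\eta_n\in(0,1]$ with $\eta_n\log(2M)\to0$ such that, with probability tending to one, every ratio $\hat\sigma_{n,m}/\sigma_m$ lies in $[(1+\eta_n)^{-1},1+\eta_n]$.

On this event, each $m\in S_n$ has $\hat X_m>-\kappa_n$, and hence $\psi_n(\hat X_m)=0$. Then (B.5) implies $\hat c_n\ge y/(1+\eta_n)$. Rejection in turn implies
$$T_n>y/(1+\eta_n)^2\ge y-2\eta_ny .$$
A union bound gives $y\le\sqrt{2\log(M/\alpha)}$. By Assumption 1 and Nazarov's inequality,
$$E[\phi_n]\le\alpha+3\delta+2\eta_n\sqrt{2\log(M/\alpha)}\,\big(\sqrt{2\log M}+2\big)+o(1)=\alpha+3\delta+o(1).$$
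Letting $\delta\downarrow0$ proves Theorem 2.

For Corollary 1, let $I_0=\{m:\mu_m\le0\}$. At the first step that makes a false rejection, the current set $I$ contains $I_0$. Hence
$$\max_{m\in I_0}\hat X_m>\hat c_n(I)\ge\hat c_n(I_0).$$
The proof above applies unchanged to the subvector indexed by $I_0$. ∎

### B.5 Proof of Proposition 1

Let $R$ be the rejection event, and suppose that $a=P(R)>\alpha$. Put $u(x)=P\{T>x\}$. Then $U=u(T)$ and $U^*=u(T^*)$ are independent and uniform on $(0,1)$. Let $m^*$ be the maximizer that defines $T^*$, and put
$$H=P^*\{U^*<a,\ Z_{m^*}<-\kappa\}.$$
Independence of $Z$ and $Z^*$ gives $E[H]=a\bar\Phi(\kappa)$.

If $Z_{m^*}\ge-\kappa$, then $\psi(X_{m^*})\ge-\tau_{m^*}$, so the bootstrap statistic is at least $T^*$. If also $U^*<U$, it exceeds $T$. On $R$, the bootstrap statistic exceeds $T$ with conditional probability at most $\alpha'$. Thus
$$\min(U,a)-H\le\alpha'\quad\text{on }R .$$
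Among events of probability $a$, the integral of a nondecreasing function of $U$ is smallest over $\{U\le a\}$. Therefore
$$a\bar\Phi(\kappa)\ge E\big[1_R\,(\min(U,a)-\alpha')_+\big]\ge\int_0^a(x-\alpha')_+\,dx=\frac{(a-\alpha')^2}2 .$$
The function $(a-\alpha')^2/(2a)$ is strictly increasing for $a>\alpha'$. Since $a>\alpha$, this contradicts the condition on $\kappa$. ∎

### B.6 Proof of Proposition 2

Write $a=a_M$. In (i) and (iii), let the good forecast have index 1. For $\lambda>1$, we have $\max_{m\ge2}X_m<0$ with probability tending to one.

(i) Under the hard rule, the probability of retaining any $m\ge2$ is at most $M\bar\Phi(\lambda a-\kappa)\to0$. The other two rules satisfy $\psi(x)\le x+\kappa$. So, for $\lambda>\sqrt2$,
$$P\Big\{\max_{m\ge2}\{Z_m^*+\psi(X_m)\}>0\Big\}\le M\bar\Phi\big((\lambda a-\kappa)/\sqrt2\big)\to0 .$$
In each case, the critical value tends to $z_\alpha$ in probability on $\{X_1>0\}$. Power therefore tends to $P\{X_1>z_\alpha\}=\Phi(h-z_\alpha)$.

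(ii) Compare the averaged alternative with the null under which every mean is $-\lambda a$. With $b=h+\lambda a$, the likelihood ratio is
$$M^{-1}\sum_me^{bZ_m-b^2/2}.$$
Restrict each term to $\{Z_m\le a\}$. The restricted sum has mean $\Phi(a-b)\to1$ and variance at most $M^{-1}e^{b^2}\Phi(a-2b)$. This variance is at most $e^{-a^2/4}$ if $2b\le a$, and at most $e^{-(a-b)^2}$ otherwise. The likelihood ratio thus tends to one in $L^1$, which proves the claim.

(iii) Since $T=O_p(1)$, it suffices to show that the critical value diverges in probability.

For the hard rule, the number of retained poor forecasts is binomial with mean $(M-1)\bar\Phi(\lambda a-\kappa)\to\infty$. Hence $c(S)\to\infty$ in probability.

For the soft rule, choose $r\in(0,1/\sqrt2)$ with $2r+1>\lambda$. Since $M\bar\Phi(ra)^2\to\infty$, with probability tending to one some $m\ge2$ has both $Z_m>ra$ and $Z^*_m>ra$. The bootstrap statistic is then at least
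$$\min\{ra,\ (2r-\lambda)a+\kappa\}\to\infty .$$
By Markov's inequality, its conditional quantile also diverges in probability. ∎
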